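\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Canceling effects in Hardy inequalities\\ on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a smooth domain, the quotient of a function in $W^{2,1}_0$ by the distance from the boundary has an integrable gradient, although neither of the two terms of this gradient need be integrable. We prove that a cancellation of this kind takes place in every bounded open set in $\R^n$. The denominator is now the torsion function, the Hardy weight is the reciprocal of a capacitary distance, and the right-hand side is the norm of the Laplacian in $L\log L$. Both the norm and the weight are optimal. We also obtain an integral boundary Harnack principle that requires no assumption on the open set: if two harmonic functions $0\le u\le h$ vanish on a portion of the boundary, then $|\nabla h|\,|\nabla(u/h)|$ is integrable up to that portion, with a dimensional constant in the estimate.
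\end{abstract}

\noindent{\it Mathematics Subject Classification: 46E35, 31B25, 35J10, 46E30.}

\section{Introduction and main results}

Hardy inequalities quantify the decay of a Sobolev function which vanishes on the boundary of an open set $\Omega\subset\R^n$, $n\ge2$. Much is known about the role of the geometry of $\Omega$ at the first order. Let $d$ be the distance from $\partial\Omega$. The inequality $\|u/d\|_{L^2}\le C\|\nabla u\|_{L^2}$ holds if the complement of $\Omega$ is uniformly thick in the sense of capacity \cite{An2}. Maz'ya \cite[Problem 8]{Ma} asked whether it holds in every open set, once $d$ is replaced with a capacitary distance. This has recently been confirmed by Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ}, and extended to all exponents $p>1$ by Hara \cite{Ha}.

For $p=1$ the first-order inequality is false, even in a ball. However, Castro and Wang \cite{CW} and Castro, D\'avila and Wang \cite{CDW1,CDW2} found that, if $\Omega$ is bounded and smooth, and $d$ is smoothed away from $\partial\Omega$, then
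\begin{equation}\label{cdw}
\int_\Omega\Big|\nabla u-\frac ud\nabla d\Big|\frac{dx}{d}=\int_\Omega\Big|\nabla\Big(\frac ud\Big)\Big|\,dx\le C\|u\|_{W^{2,1}(\Omega)}
\end{equation}
for $u\in W^{2,1}_0(\Omega)$. Cianchi and Ioku \cite{CI} showed that this cancellation persists at the critical weight $d^{p-1}$, for every $p$ and every order. These proofs flatten the boundary, and their constants depend on its smoothness.

Quotients of functions vanishing on a rough boundary are the subject of the boundary Harnack principle. The quotient of two positive harmonic functions of this kind is H\"older continuous in Lipschitz, non-tangentially accessible and uniform domains \cite{An1,JK,Ai}. Equations with a right-hand side are treated in \cite{AS,RT}. All these results need some geometric hypothesis. Continuity of the quotient is lost across a slit, and even comparability of the two functions fails in certain twisted H\"older domains \cite{BB}.

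We show here that the canceling effect behind \eqref{cdw} requires no geometric hypothesis at all.

The distance plays two roles in \eqref{cdw}, which have to be separated. In the quotient, it prescribes a rate of decay. We replace it with the torsion function $\tau$, which solves $-\Delta\tau=1$ in $\Omega$ and vanishes on $\partial\Omega$. In the weight, it provides a length scale, which should ignore removable parts of the boundary. For $x\in\Omega$, let $q_\Omega(x,r)$ be the harmonic measure of $\partial\Omega$ at $x$, relative to $\Omega\cap B(x,r)$. We define the capacitary distance $\delta$ by
\[
\frac1{\delta(x)}=\int_0^\infty q_\Omega(x,r)\,\frac{dr}{r^2}.
\]
One always has $\delta\ge d$. Moreover, $\delta\le Cd$ if the complement is uniformly thick, for instance if $\Omega$ is Lipschitz, or planar and simply connected. Solutions to Dirichlet problems are understood as Green potentials, and $f^*$ denotes the decreasing rearrangement of $f$.

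\begin{theorem}\label{main}
Let $\Omega$ be any bounded open set in $\R^n$, $n\ge2$. Let $f\in L\log L(\Omega)$, and let $u$ solve $-\Delta u=f$ in $\Omega$, $u=0$ on $\partial\Omega$. Then
\begin{equation}\label{eq:main}
\int_\Omega\Big|\nabla u-\frac u\tau\nabla\tau\Big|\frac{dx}{\delta}\le C\int_0^{|\Omega|}f^*(s)\log\frac{e(\operatorname{diam}\Omega)^n}{s}\,ds,
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

The local counterpart for harmonic functions is a boundary Harnack principle in $W^{1,1}$. It also holds with a weight in which no distance appears.

\begin{theorem}\label{bhp}
Let $\Omega$ be any open set in $\R^n$, $n\ge2$, and let $B$ be a ball of radius $r$. Let $u$ and $h$ be bounded harmonic functions in $\Omega\cap4B$, which tend to zero at quasi every point of $\partial\Omega\cap4B$. Assume that $h>0$ and $0\le u\le h$. Then
\begin{equation}\label{eq:bhp}
\int_{\Omega\cap B}\Big(\frac h\delta+|\nabla h|\Big)\Big|\nabla\Big(\frac uh\Big)\Big|\,dx\le\frac{C}{r^2}\,\|u\|_1\log\frac{e\|h\|_1}{\|u\|_1},
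\end{equation}
where the norms are taken in $L^1(\Omega\cap4B)$, and $C$ depends only on $n$.
\end{theorem}

\begin{remark}
The space $L\log L$ in Theorem \ref{main} cannot be replaced with any larger rearrangement-invariant space, and the weight cannot be multiplied by any function of $\delta$ that diverges at zero. See Proposition \ref{sharp}. In particular, the $L^1$ endpoint, available in \eqref{cdw} for smooth domains, fails for \eqref{eq:main} in general. Inequalities of order higher than two are not addressed here.
\end{remark}

\begin{remark}
Inequality \eqref{eq:main} expresses a true cancellation. If $\Omega$ is smooth and connected, and $0\le f\not\equiv0$, then neither $|\nabla u|/\delta$ nor $u|\nabla\tau|/(\tau\delta)$ is integrable, by Hopf's lemma. The inequality also covers Maz'ya's distance $d_\alpha(x)$, defined for $n\ge3$ as the infimum of the radii $r$ for which $\overline B(x,r)\setminus\Omega$ has at least a fraction $\alpha$ of the capacity of the ball. Indeed, $q_\Omega(x,2r)\ge c\alpha$ for such $r$, whence $\alpha/d_\alpha\le C/\delta$.
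\end{remark}

\begin{remark}
Theorem \ref{bhp} applies to any two positive harmonic functions with zero boundary values, on taking their sum as $h$. In a bounded domain, it also applies to two Green functions away from their poles, and then it bounds the variation of the Martin kernel up to the boundary.
\end{remark}

The oscillation of $u/h$ need not decay from one scale to the next, and energy estimates only bound the sum of the squares of the local oscillations. We need the sum of their first powers. To obtain it, we attach to each cube a measure on $[0,1]$, which records the values of $u/h$ as seen from the part of the boundary in that cube. These measures decrease in the convex order when the cube is subdivided. Their cumulative entropy, a functional known in statistics \cite{KM}, decreases as well, and it scales linearly with the oscillation. The loss of entropy pays for the oscillation in a ball, unless all linear combinations of $u$ and $h$ are very small on a large part of it. In the latter case we show that, as long as little entropy is lost, these combinations grow so fast that the cost can be transferred to a larger scale.

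The last step adapts an idea from two-phase problems for harmonic measure \cite{KPT}, used by Tolsa and Volberg \cite{TV} in their proof of Tsirelson's theorem on triple points \cite{Ts}. The idea is that proportional harmonic measures produce a function which is harmonic across the boundary, and such a function cannot vanish on a large set. We combine it with a three-balls argument at a non-integer rate, in the spirit of \cite{Si}. The use of ordered values to bound a total variation has a finite-dimensional analogue in averaging systems \cite{HT}; see also \cite{So}.

\section{Inequalities for Schr\"odinger operators}

The Dirichlet condition will be recovered as a limit of large potentials. In this section $V$ is a bounded nonnegative measurable function on $\R^n$, and $L=-\Delta+V$. Given a ball $B$, we denote by $G_B$ and $G^0_B$ the Green operators of $L$ and $-\Delta$ in $B$. We write $B_r=B(0,r)$, and set
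\[
q_B=G_BV,\qquad q(x,r)=q_{B(x,r)}(x),\qquad W(x)=1+\int_0^1q(x,r)\,\frac{dr}{r^2}.
\]
Note that $W$ is finite, since $q(x,r)\le r^2\|V\|_\infty$.

\begin{theorem}\label{schr}
Let $\sigma\ge0$ be a constant, and let $u,h\in W^{1,2}_{\rm loc}(B_3)$ be bounded functions such that
\[
h>0,\qquad 0\le u\le h,\qquad 0\le Lu\le Lh=\sigma\qquad\text{in }B_3.
\]
Set $\theta=u/h$, $\mathsf U=\int_{B_3}(u+Lu)$, $\mathsf H=\int_{B_3}(h+Lh)$ and $\mathcal K=\mathsf U\log(e\mathsf H/\mathsf U)$. Then
\begin{equation}\label{schr1}
\int_{B_1}Wh|\nabla\theta|\,dx\le C\mathcal K.
\end{equation}
If $\sigma=0$, then also
\begin{equation}\label{schr2}
\int_{B_1}|\nabla h||\nabla\theta|\,dx\le C\mathcal K.
\end{equation}
The constant $C$ depends only on $n$.
\end{theorem}

We split the proof into six lemmas, and begin with some notation and elementary facts. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$. The mean of a function $k$ over a set $Y$ is denoted by $\av kY$. All the balls on which $u$ and $h$ are considered in the lemmas are assumed to lie in $B_2$. Note that $u$ and $h$ are of class $C^1$.

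The function $1-q_B$ is the positive solution to $Lp=0$ which equals $1$ on $\partial B$. Thus $q_B$ is superharmonic, and increases with $B$. Set $\gamma(B)=\av{q_B}B$ and $\gamma(x,r)=\gamma(B(x,r))$. Then $|B|\gamma(B)$ increases with $B$, and $\gamma(x,r)\le q(x,r)$. By the weak Harnack inequality, $q_B\ge c\gamma(B)$ in $\frac12B$. Hence, by the maximum principle,
\begin{equation}\label{incr}
q_{jB}-q_B\ge c\,\gamma(jB)(1-q_B)\quad\text{in $B$, for every $j\ge2$.}
\end{equation}
Since $q_{2B}-q_B$ is subharmonic in $B$, and $\av{q_{2B}}{\partial B}\le\av{q_{2B}}B$, we also have
\begin{equation}\label{incr2}
q(x,2r)-q(x,r)\le C\gamma(x,2r).
\end{equation}
Let $r$ range in a geometric progression of ratio $2$, and let $A\ge2$ be a power of $2$. Then \eqref{incr} yields a telescoping sum, and
\begin{equation}\label{pack}
\sum_{r:\ q(x,r)\le1/2}\gamma(x,Ar)\le C\log A.
\end{equation}
We shall use the domination principle: if $z\ge0$ is a supersolution of $L$ in $B$, and $G_B\varphi\le z$ on $\{\varphi>0\}$, then $G_B\varphi\le z$ in $B$. It follows on testing with $(G_B\varphi-z)^+$.

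Let $\mathcal V$ be the linear span of $u$ and $h$, and let $v_t=u-th$. By Kato's inequality,
\[
\nu_t=(Lv_t)^+-L(v_t^+)=\tfrac12\big(|Lv_t|-L|v_t|\big)
\]
is a nonnegative measure. It vanishes for $t\le0$. For $v\in\mathcal V$, define
\[
[v]_{x,r}=\av{|v|+r^2|Lv|}{B(x,r)},\qquad s(x,r)=\min_{t\in\R}\,[v_t]_{x,r}.
\]
Since $\Delta|v|\ge-|Lv|$,
\begin{equation}\label{sphere}
\av{|v|}{\partial B(x,r)}\le C[v]_{x,2r}.
\end{equation}

The first lemma concerns the entropy. If $\pi$ is a finite measure on $[0,1]$, set
\[
\Psi(\pi)=\int_0^1\eta\big(\pi((t,1]),\pi([0,t])\big)\,dt,\qquad \eta(a,b)=a\log\frac{a+b}a+b\log\frac{a+b}b,
\]
and $T_\pi(t)=\min\{\pi([0,t]),\pi([t,1])\}$.

\begin{lemma}\label{entropy}
Let $\pi,\pi_1,\dots,\pi_J$ be measures on $[0,1]$, with finite masses $m>0$ and $m_1,\dots,m_J$. Assume that
\[
g(t)=\int(\xi-t)^+\,d\Big(\pi-\sum_i\pi_i\Big)(\xi)
\]
is nonnegative on $\R$, and vanishes for $t\le0$. Then $D=\Psi(\pi)-\sum_i\Psi(\pi_i)$ satisfies
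\begin{equation}\label{ent1}
D\ge\int\frac{g}{T_\pi}\,d\pi\ge0,
\end{equation}
and, for $t\in[0,1]$ and either choice of the sign,
\begin{equation}\label{ent2}
\sum_i\Big|\int(\xi-t)^\pm d\pi_i-\frac{m_i}m\int(\xi-t)^\pm d\pi\Big|\le2\Big(D\int|\xi-t|\,d\pi\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m=1$. The measures $\pi$ and $\sum\pi_i$ have the same mass and the same mean, so $g$ is unchanged if $(\xi-t)^+$ is replaced with $(\xi-t)^-$. Since $g\ge0$, every $\pi_i$ is carried by the convex hull $[t_0,t_1]$ of the support of $\pi$. Put $a(t)=\pi((t,1])$ and $b(t)=\pi([0,t])$, and define $a_i,b_i$ likewise. Then $g'=\sum a_i-a$, and a.e.\ in $(t_0,t_1)$
\begin{equation}\label{ent3}
\eta(a,b)-\sum_i\eta(a_i,b_i)=-g'\log\frac ba+\sum_i\Big(a_i\log\frac{a_i}{m_ia}+b_i\log\frac{b_i}{m_ib}\Big).
\end{equation}
Since $x\log(x/y)\ge x-y+(\sqrt x-\sqrt y)^2$, the last sum is at least
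\[
\Sigma(t)=\sum_i\big(\sqrt{a_i}-\sqrt{m_ia}\big)^2+\sum_i\big(\sqrt{b_i}-\sqrt{m_ib}\big)^2.
\]
Integrate \eqref{ent3} over compact subintervals of $(t_0,t_1)$, and integrate by parts in the first term on the right. The boundary terms vanish in the limit, because $g\le\min\{(t_1-t)a,(t-t_0)b\}$. Moreover, $d\log(b/a)\ge d\pi/T_\pi$. Thus $D\ge\int g\,T_\pi^{-1}d\pi+\int_0^1\Sigma\,dt$, which proves \eqref{ent1}. By the Cauchy--Schwarz inequality, and since $g\ge0$,
\[
\sum_i\int_t^1|a_i-m_ia|\le D^{1/2}\Big(2\int_t^1\Big(a+\sum_ia_i\Big)\Big)^{1/2}\le2\Big(D\int(\xi-t)^+d\pi\Big)^{1/2}.
\]
This and the analogous estimate for $b$ on $(0,t)$ give \eqref{ent2}.
\end{proof}

We now define the measures to which Lemma \ref{entropy} is applied. Let $Q=Q(x,\ell)$ be the cube with center $x$ and side $\ell$, and let $Q^*=B(x,n\ell)$. Suppose that $\phi\ge0$ is a Lipschitz function vanishing outside $Q^*$, and that $\omega=V\chi_Q-L\phi$ is a nonnegative measure on $\R^n$. We associate with $\phi$ the measure $\pi$ on $[0,1]$ given by
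\begin{equation}\label{pi}
\int\Phi\,d\pi=\int h\,\Phi(\theta)\,d\omega+\int\sigma\,\Phi(Lu/\sigma)\,\phi\,dx,
\end{equation}
where the last term is absent if $\sigma=0$. An integration by parts shows that
\begin{equation}\label{call}
\int(\xi-t)^+d\pi=\int v_t^+\,d\omega+\int\phi\,(Lv_t)^+dx=\int_QVv_t^+\,dx+\int\phi\,d\nu_t .
\end{equation}

The basic choice is $\phi_Q=G_{Q^*}(V\chi_Q)$, extended by zero. The corresponding measures are called $\omega_Q$ and $\pi_Q$. The measure $\omega_Q$ lives on $\partial Q^*$, with density $|\nabla\phi_Q|$. Since $\phi_Q\le q_{Q^*}$, and $\phi_Q$ is subharmonic outside $\overline Q$, we have $\phi_Q\le C\gamma(Q^*)$ on $\partial(\frac34Q^*)$. A radial barrier then gives $|\nabla\phi_Q|\le C\gamma(Q^*)/\ell$ on $\partial Q^*$. By \eqref{sphere},
\begin{equation}\label{omega}
\int|v|\,d\omega_Q\le C\gamma(Q^*)\,\ell^{n-2}[v]_{x,2n\ell}\qquad\text{for }v\in\mathcal V.
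\end{equation}
For $v=\alpha u+\beta h$, set $\|v\|_Q=\int|\alpha\xi+\beta|\,d\pi_Q(\xi)$. As in \eqref{call},
\begin{equation}\label{norm}
\|v\|_Q=\int|v|\,d\omega_Q+\int\phi_Q|Lv|\,dx=\int_QV|v|\,dx+\int\phi_Q\,d\big(|Lv|-L|v|\big).
\end{equation}

Let $N\ge64n$ be a power of $2$, to be fixed in Lemma \ref{growth}. Divide $Q$ into $N^n$ congruent cubes $P$, and define
\[
\psi_Q=\phi_Q-\sum_P\phi_P,\qquad D(Q)=\Psi(\pi_Q)-\sum_P\Psi(\pi_P).
\]
We have $P^*\subset Q^*$, and $L\psi_Q=\sum\omega_P$ in $Q^*$. Thus $\psi_Q$ is a nonnegative supersolution. By \eqref{call}, Lemma \ref{entropy} applies to $\pi_Q$ and the $\pi_P$, with $g(t)=\int\psi_Q\,d\nu_t$. In particular, $D(Q)\ge0$.

Finally, suppose that $jB\subset Q$ for some $j\ge4$, and that the radius of $B$ is at least $\operatorname{diam}P^*$. Every $P^*$ which meets $\overline B$ lies in $2B$, so that $\sum\phi_P\le q_{2B}$ in $\overline B$, by the maximum principle. Since $\phi_Q\ge q_{jB}$, inequality \eqref{incr} gives
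\begin{equation}\label{psi}
\psi_Q\ge c\,\gamma(jB)(1-q_{2B})\qquad\text{in }\overline B.
\end{equation}

The next lemma deals with balls in which the potential has little effect. Given $B=B(x,r)$ and $\varepsilon_0\in(0,\frac18)$, set
\[
E=E(x,r)=\{y\in\overline B:\ q_{2B}(y)\le4\varepsilon_0\}.
\]
We call $B$ \emph{transparent} if $q(x,2r)\le2\varepsilon_0$. In this case $|E|\ge|B|/2$, because $q_{2B}$ is superharmonic. The identity $G^0_{2B}\varphi-G_{2B}\varphi=G_{2B}(VG^0_{2B}\varphi)$ allows us to fix $\varepsilon_0=\varepsilon_0(n)$ so that
\begin{equation}\label{green}
G_{2B}\chi_{E'}\ge G_{2B}^0\chi_{E'}-Cr^2q_{2B}\ge cr^2\quad\text{on $E$,}\qquad\text{if $E'\subset E$ and $|E'|\ge|E|/4$.}
\end{equation}
A number $t$ is called \emph{central} if both $E\cap\{\theta\le t\}$ and $E\cap\{\theta\ge t\}$ have measure at least $|E|/4$. We put
\[
F(t)=r^{-2}\int G_{2B}\chi_E\,d\nu_t.
\]

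\begin{lemma}\label{local}
If $B=B(x,r)$ is transparent and $t$ is central, then
\[
\frac1r\int_Eh|\nabla\theta|\,dy\le C\min\big\{F(t),\ r^{n-2}s(x,4r)\big\}.
\]
\end{lemma}

\begin{proof}
Write $G=G_{2B}$, $G^0=G^0_{2B}$ and $p=1-q_{2B}$. Let $z>0$ be a supersolution of $L$ in $2B$, of class $C^1$. Its balayage on the compact set $E$ has the form $G\lambda$, where $\lambda\ge0$ is carried by $E$, and $G\lambda=z$ quasi everywhere on $E$. By \eqref{green} and the symmetry of $G$, the total mass of $\lambda$ satisfies
\begin{equation}\label{mass}
\|\lambda\|\le Cr^{-2}\int_{E'}z\,dy\qquad\text{if $E'\subset E$ and $|E'|\ge|E|/4$.}
\end{equation}
Since $\operatorname{div}(p^2\nabla(z/p))=-pLz\le0$, testing with $\zeta^2p/z$ yields
\begin{equation}\label{cacc}
\int\zeta^2p^2|\nabla\log(z/p)|^2\,dy\le4\int|\nabla\zeta|^2\,dy\qquad\text{for }\zeta\in C_0^\infty(2B).
\end{equation}
The same holds with $h$ in place of $z$. Hence the integral of $\varphi=\chi_E|\nabla\log(z/h)|$ over any ball of radius $R$ is at most $CR^{n-1}$. A dyadic decomposition gives $G^0\varphi\le Cr$. Therefore
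\begin{equation}\label{quot}
\int_Eh|\nabla(z/h)|\,dy=\int z\varphi\,dy\le\int G^0\varphi\,d\lambda\le Cr\|\lambda\|.
\end{equation}

Given any $t\in\R$, set $z_\pm=v_t^\pm+G\nu_t$. Then $v_t=z_+-z_-$ and $Lz_\pm=(Lv_t)^\pm$. Each $z_\pm$ is either zero or a positive supersolution of class $C^1$. Let $\lambda_\pm$ be the associated measures, and $\lambda_t=\lambda_++\lambda_-$. By \eqref{quot}, $\int_Eh|\nabla\theta|\le Cr\|\lambda_t\|$.

The functions $z_\pm$ do not exceed the sum of $G^0|Lv_t|$ and the harmonic extension of $|v_t|$ from $\partial(2B)$. Thus \eqref{mass} and \eqref{sphere} give $\|\lambda_t\|\le Cr^{n-2}[v_t]_{x,4r}$ for every $t$. If $t$ is central, we can instead apply \eqref{mass} to $z_\pm$ with $E'=E\cap\{v_t^\pm=0\}$. This gives
\begin{equation}\label{flux}
\|\lambda_t\|\le Cr^{-2}\int_EG\nu_t\,dy=CF(t),
\end{equation}
and the lemma follows.
\end{proof}

Transparent balls suffice to reconstruct the weight $W$. We call $B(x,r)$ \emph{admissible} if it is transparent and $\gamma(x,32nr)\le C_1\gamma(x,16r)$. Given $r_0\le1/(256n)$, set $\mathcal R=\{2^{-j}r_0:j\ge0\}$ and
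\[
\Gamma_r(y)=r^{-n}\int_{\{x:\ B(x,r)\text{ admissible},\ y\in E(x,r)\}}\gamma(x,16r)\,dx.
\]

\begin{lemma}\label{cover}
The constant $C_1=C_1(n)$ can be fixed so that, for every $y$,
\[
W(y)\le\frac C{r_0}+C\sum_{r\in\mathcal R}\frac{\Gamma_r(y)}r.
\]
Moreover, either $\sum_{r\in\mathcal R}\Gamma_r(y)\ge c$, or the points $x$ such that $B(x,r_0)$ is transparent and $y\in E(x,r_0)$ fill at least half of $B(y,r_0)$.
\end{lemma}

\begin{proof}
Let $r_*$ be the largest $r\in\mathcal R$ such that $q(y,4r)\le\varepsilon_0$. Let $r\le r_*$ and $x\in B(y,r)$. Then $B(x,2r)\subset B(y,4r)$, whence $y\in E(x,r)$. As $q_{B(y,4r)}$ is superharmonic, $B(x,r)$ is transparent for at least half of these points $x$. This proves the last assertion when $r_*=r_0$.

Let $A$ be the power of $2$ in $[64n,128n)$. We have $\gamma(y,8r)\le C\gamma(x,16r)$ and $\gamma(x,32nr)\le C\gamma(y,Ar)$. On averaging over the transparent balls, admissible or not, we get
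\begin{equation}\label{cover1}
\gamma(y,8r)\le C\Gamma_r(y)+CC_1^{-1}\gamma(y,Ar)\qquad\text{for }r\le r_*.
\end{equation}
By \eqref{incr2}, $q(y,8r)\le C\sum_{r'\le r}\gamma(y,8r')$. Also, $q(y,8r_*)>\varepsilon_0$ if $r_*<r_0$. Consequently,
\[
W(y)\le\frac C{r_0}+C\sum_{r\le r_*}\frac{q(y,8r)}r\le\frac C{r_0}+C\sum_{r\le r_*}\frac{\gamma(y,8r)}r.
\]
Insert \eqref{cover1}. Since $\sum_r\gamma(y,Ar)/r\le CW(y)$, the last term of \eqref{cover1} is absorbed if $C_1$ is large. If $r_*<r_0$, then \eqref{cover1} and \eqref{pack} also give $\varepsilon_0\le C\sum_r\Gamma_r(y)+CC_1^{-1}$. This completes the proof.
\end{proof}

Let $\Lambda\ge64n$ be a power of $2$. We call $B=B(x,r)$ \emph{degenerate} if there is a set $Y\subset\overline B$ such that $|Y|\ge|B|/8$ and
\begin{equation}\label{deg}
\av{|v|}Y\le\Lambda^{-5/2}[v]_{x,\Lambda r}\qquad\text{for every }v\in\mathcal V.
\end{equation}
The following lemma shows that degeneracy propagates to larger scales, unless the right-hand sides or the loss of entropy are significant. We denote by $M$ the Hardy--Littlewood maximal function of $(Vu+Lu)\chi_{B_2}$.

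\begin{lemma}\label{growth}
The numbers $\Lambda$ and $N$ can be fixed, depending only on $n$, with the following property. If $B(x,r)$ is degenerate and $\rho=\Lambda r$, then at least one of the following statements holds:
\begin{itemize}
\item[\rm(i)] $[v]_{x,\rho}\le\Lambda^{-5/2}[v]_{x,\Lambda\rho}$ for every $v\in\mathcal V$;
\item[\rm(ii)] $s(x,\rho)\le Cr^2\min\{\sigma,M(x)\}$;
\item[\rm(iii)] $s(x,\rho)\le Cr^{2-n}D\big(Q(x,\Lambda^2r/(2n))\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, we may assume that $x=0$ and $\rho=1/\Lambda$, so that $Y\subset\overline B_{\rho^2}$. We omit $x$ from the notation, and set $s=s(0,\rho)$ and $a=1/(32n^2)$. We shall choose first $\Lambda$ large, then $\gamma_0$ small, and finally $\varepsilon$ and $1/N$ small. In this proof $C$ is independent of these parameters, and $C_\Lambda$ may depend on $\Lambda$. The symbol $o(1)$ denotes quantities that tend to zero, uniformly, as $\varepsilon\to0$ and $N\to\infty$ with $\Lambda$ and $\gamma_0$ fixed.

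\emph{Step 1: two inequalities for almost harmonic functions.} Let $k\ge0$ be Lipschitz, let $\Delta k$ be a measure, and let $Z\subset\overline B_R$. The harmonic replacement of $k$ in $B_{2R}$ is nonnegative, and its distance from $k$ in $L^1$ is at most $CR^2|\Delta k|(B_{2R})$. By Harnack's inequality,
\begin{equation}\label{harn}
\av k{B_R}\le C\av kZ+CR^2|Z|^{-1}|\Delta k|(B_{2R}).
\end{equation}
Next, for $k$ of any sign, let $e(k)$ be its distance in $L^1(B_a)$ from the harmonic functions. Then
\begin{equation}\label{three}
\av{|k|}{B_R}\le CR^2\rho^{-4}\av{|k|}Y+CR^3\av{|k|}{B_a}+C_\Lambda e(k)\qquad\text{for }\rho\le R\le a/2.
\end{equation}
It suffices to check this for harmonic $k$. Its Taylor polynomial $k_2$ of degree two satisfies $|k-k_2|\le C|y|^3\av{|k|}{B_a}$ in $B_{a/2}$. Since $|Y|\ge|B_{\rho^2}|/8$, we also have $\sup_{B_R}|k_2|\le C(R/\rho^2)^2\av{|k_2|}Y$. These two bounds give \eqref{three}. Finally, subtract from $k$ the Newtonian potential of $\Delta k$ times a cut-off function. By duality,
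\begin{equation}\label{dual}
e(k)\le C\sup\Big\{\int\zeta\,d\Delta k:\ \zeta\in C^1_0(B_{2a}),\ \|\zeta\|_{C^1}\le1\Big\}.
\end{equation}

\emph{Step 2: the right-hand sides.} For large $\Lambda$, inequalities \eqref{harn} and \eqref{deg} imply that
\begin{equation}\label{g1}
[v]_\rho\le C_\Lambda\big|\Delta|v|\big|(B_{2\rho})+C_\Lambda\int_{B_\rho}|Lv|\,dy\qquad\text{for }v\in\mathcal V.
\end{equation}
In particular, $s\le[u]_\rho\le C_\Lambda M(0)$. Thus (ii) holds if $s\le\sigma/\varepsilon$, and we assume from now on that $\sigma<\varepsilon s$.

Let $s=[v_{t_*}]_\rho$. Since $s\le[u]_\rho\le[h]_\rho$, we have $|t_*|\le2$. If $v=\alpha v_{t_*}+\beta h$, then $|\alpha|s\le[v]_\rho$, and hence $|\beta|s\le|\beta|[h]_\rho\le2[v]_\rho$. Therefore
\begin{equation}\label{g2}
\|Lv\|_\infty\le5\varepsilon[v]_\rho\qquad\text{for }v\in\mathcal V.
\end{equation}

\emph{Step 3: the case when $\gamma(0,8na)\le\gamma_0$.} Let $Q_0=Q(0,8a)$. By \eqref{norm}, \eqref{omega} and \eqref{g2},
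\[
\int_{Q_0}|\Delta v|\,dy\le\|v\|_{Q_0}+\int_{Q_0}|Lv|\,dy\le C_\Lambda(\gamma_0+\varepsilon)[v]_1 .
\]
Now \eqref{three} with $R=\rho$, together with \eqref{dual} and \eqref{deg}, yields
\[
[v]_\rho\le C(\rho^{1/2}+\varepsilon)[v]_\rho+\big(C\rho^3+C_\Lambda(\gamma_0+\varepsilon)\big)[v]_1.
\]
With our choice of the parameters, this implies (i).

\emph{Step 4: the case when $\gamma(0,8na)>\gamma_0$.} Let $Q=Q(0,16na)=Q(0,1/(2n))$. Since $\phi_Q\ge q_{B_{8na}}\ge q_{B_{8a}}$, the weak Harnack inequality and \eqref{psi} give
\begin{equation}\label{g3}
\phi_Q\ge c\gamma_0,\qquad\psi_Q\ge c\gamma_0(1-\phi_Q)\qquad\text{in }B_{4a}.
\end{equation}
We have $\Delta|v|=V|v|+(|Lv|-L|v|)-|Lv|$. Hence \eqref{norm} and \eqref{g1}--\eqref{g3} show that
\begin{equation}\label{g4}
[v]_\rho\le C_\Lambda\gamma_0^{-1}\|v\|_Q\qquad\text{for }v\in\mathcal V.
\end{equation}
In particular, $\pi_Q\neq0$. Let $t$ be its mean. Then $0<s\le C_\Lambda\gamma_0^{-1}\|v_t\|_Q$, and (iii) holds if $D(Q)\ge\varepsilon\|v_t\|_Q$. We assume the opposite inequality, and prove (i).

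Set $\hat v=v_t/\|v_t\|_Q$, $\hat h=h/\|h\|_Q$, $\hat k=|\hat v|-\hat h$ and $\nu=|L\hat v|-L|\hat v|$. Then $\int_QV\hat v=0$ and $\int_QV\hat h=1$. By \eqref{g2} and \eqref{g4}, $\|L\hat v\|_\infty+\|L\hat h\|_\infty=o(1)$. Inequality \eqref{ent2}, applied with both signs, gives
\begin{equation}\label{g5}
\sum_P\Big|\int_PV\hat v\,dy\Big|+\sum_P\Big|\|\hat v\|_P-\int_PV\hat h\,dy\Big|=o(1).
\end{equation}
It follows that $\int\psi_Q\,d\nu=1-\sum_P\|\hat v\|_P=o(1)$. By \eqref{g3}, $\int_{B_{4a}}(1-\sum_P\phi_P)\,d\nu=o(1)$ as well. Thus, in $B_{4a}$ and up to measures of total variation $o(1)$,
\[
\Delta\hat v=\sum_PV\hat v\chi_P,\qquad\Delta\hat k=\sum_P\big(V|\hat v|\chi_P+\phi_P\nu-V\hat h\chi_P\big).
\]
Each summand lives on a set of diameter $1/N$. In either sum the total variations add up to at most $2$, and the moduli of the integrals add up to $o(1)$, by \eqref{g5}. Hence
\begin{equation}\label{g6}
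\Big|\int\zeta\,d\Delta\hat v\Big|+\Big|\int\zeta\,d\Delta\hat k\Big|\le o(1)\|\zeta\|_{C^1}\qquad\text{for }\zeta\in C_0^1(B_{4a}),
\end{equation}
and $e(\hat v)+e(\hat k)=o(1)$.

Let $X=|\hat v|+\hat h$ and $X_R=\av X{B_R}$. Then $\max\{|\hat v|,|\hat k|\}\le X\le2|\hat v|+|\hat k|$, and $\av XY\le\rho^{5/2}X_\rho+o(1)$ by \eqref{deg}. Apply \eqref{three} to $\hat v$ and $\hat k$, to get
\[
X_R\le CR^2\rho^{-3/2}X_\rho+CR^3X_a+o(1)\qquad\text{for }\rho\le R\le a/2.
\]
For $R=\rho$ the first term on the right is absorbed. On inserting the resulting bound for $X_\rho$, we obtain
\begin{equation}\label{g7}
X_R\le CR^3X_a+o(1)\qquad\text{for }\rho\le R\le a/2.
\end{equation}
Since $\Delta X\ge-o(1)$ and $X=2\hat h+\hat k$, inequality \eqref{g6} with a cut-off function shows that $|\Delta X|(B_{2a})\le3$. By \eqref{harn} and \eqref{g7},
\[
X_a\le CX_R+CR^{-n}\le CR^3X_a+CR^{-n}+o(1).
\]
A small $R=R(n)$ gives $X_a\le C$, whence $[\hat v]_\rho+[\hat h]_\rho\le C\rho^3$.

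If $v=\alpha\hat v+\beta\hat h$, then $|\beta|=|\int_QVv|\le\|v\|_Q$, and hence $|\alpha|\le2\|v\|_Q$. By \eqref{norm} and \eqref{omega},
\[
[v]_\rho\le C\rho^3\|v\|_Q\le C\rho^3[v]_1.
\]
This implies (i), since $\Lambda$ is large.
\end{proof}

All the parameters are now fixed. In the balls that are not degenerate, the quantity $F$ is controlled by the loss of entropy.

\begin{lemma}\label{pay}
If $B=B(x,r)$ is admissible and not degenerate, then
\[
\gamma(x,16r)\inf_{t\ \rm central}F(t)\le C\,D\big(Q(x,32r)\big).
\]
\end{lemma}

\begin{proof}
Set $Q=Q(x,32r)$ and $\gamma=\gamma(x,16r)$, so that $\gamma(Q^*)\le C_1\gamma$. We may assume that $\gamma>0$. By \eqref{psi}, $\psi_Q\ge c\gamma$ on $E$. By the domination principle, there is $\kappa=\kappa(n)>0$ such that
\[
\varphi=\kappa\gamma r^{-2}G_{Q^*}\chi_E\le\psi_Q/2\qquad\text{in }Q^*.
\]
Let $\omega$ and $\pi$ be associated with $\phi=\phi_Q-\varphi$ as in \eqref{pi}. Since $0\le\phi\le\phi_Q$,
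\begin{equation}\label{p1}
0\le\omega-\kappa\gamma r^{-2}\chi_E\,dy\le\omega_Q.
\end{equation}
By \eqref{call} and Lemma \ref{entropy}, $\Psi(\pi_Q)\ge\Psi(\pi)$. The same lemma applies to $\pi$ and the $\pi_P$, with
\[
g(t)=\int(\psi_Q-\varphi)\,d\nu_t\ge\int\varphi\,d\nu_t\ge\kappa\gamma F(t).
\]
Hence, by \eqref{ent1} and \eqref{p1},
\begin{equation}\label{p2}
D(Q)\ge\kappa^2\gamma^2r^{-2}\int_E\frac{F(\theta)\,h}{T_\pi(\theta)}\,dy.
\end{equation}
The set $E_0$ of all $y\in E$ such that $\theta(y)$ is central has measure at least $|E|/2\ge|B|/4$. For a large constant $K$, let
\[
Y=\{y\in E_0:\ T_\pi(\theta(y))>K\gamma r^{n-2}h(y)\}.
\]
If $|Y|<|B|/8$, the conclusion follows on restricting the integral in \eqref{p2} to $E_0\setminus Y$.

Suppose that $|Y|\ge|B|/8$, and let $y\in Y$. By \eqref{green}, $h(y)\ge\sigma G_{2B}\chi_E(y)\ge c\sigma r^2$. So the part of $\pi$ coming from the last term in \eqref{pi} has mass at most $C\sigma\gamma r^n\le C\gamma r^{n-2}h(y)$. Given $v=\alpha u+\beta h$, we have $|\alpha\xi+\beta|\ge|v(y)|/h(y)$ on one of the two closed half-lines with endpoint $\theta(y)$. Therefore, by \eqref{p1} and \eqref{omega},
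\[
(K-C)\gamma r^{n-2}|v(y)|\le\int|v|\,d\omega\le C\gamma r^{n-2}[v]_{x,\Lambda r}.
\]
If $K=K(n)$ is large enough, this implies \eqref{deg}, contrary to our assumption.
\end{proof}

The last lemma is only needed for \eqref{schr2}.

\begin{lemma}\label{grad}
Assume that $\sigma=0$ and that $B=B(x,r)$ is transparent. Then
\[
\int_E|\nabla h||\nabla\theta|\,dy\le Cr^{n-2}s(x,4r).
\]
If $B$ is not degenerate, this integral is also bounded by $CF(t)$, for every central $t$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma \ref{local}. Let $s=s(x,4r)=[v_{t_*}]_{x,4r}$. Since $|v_{t_*}|$ is subharmonic, $|v_{t_*}|\le Cs$ in $2B$. The identity $\operatorname{div}(v_{t_*}h\nabla\theta)=h^2|\nabla\theta|^2$ gives
\[
\int\zeta^2h^2|\nabla\theta|^2\,dy\le Cs^2\int|\nabla\zeta|^2\,dy\qquad\text{for }\zeta\in C_0^\infty(2B).
\]
By \eqref{cacc} and the Caccioppoli inequality for $p$, we also have $\int_E\zeta^2|\nabla\log h|^2\le C\int|\nabla\zeta|^2$. Thus
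\begin{equation}\label{cap}
\int_Z|\nabla h||\nabla\theta|\,dy\le Cs\operatorname{cap}(Z,2B)\qquad\text{for compact }Z\subset E.
\end{equation}
The choice $Z=E$ proves the first assertion.

For the second one, we may then assume that $F(t)<\varepsilon r^{n-2}s$, with a small $\varepsilon=\varepsilon(n)$. Let $Z=E\cap\{|v_t|\ge s\}$. Since $|v_t|\le G^0\lambda_t$ quasi everywhere on $E$, inequality \eqref{flux} gives
\[
s\operatorname{cap}(Z,2B)\le\|\lambda_t\|\le CF(t),\qquad\av{|v_t|}E\le C\varepsilon s.
\]
In view of \eqref{cap}, only the integral over $E\setminus Z$ remains to be estimated.

As $B$ is not degenerate, there is $v=\alpha v_t+\beta h$ such that $[v]_{x,4r}=1$ and $\av{|v|}E\ge c$. Then $|\alpha|s\le1$, and $|v|\le C$ on $E$. Hence $|\beta|h\le C$ on $E\setminus Z$, and $|\beta|\av hE\ge c$ if $\varepsilon$ is small. Let $h_0$ be a median of $h$ on $E$. Inequality \eqref{mass}, with $z=h$ and $E'=E\cap\{h\le h_0\}$, gives $\av hE\le Ch_0$. By the domination principle, $h\ge ch_0r^{-2}G\chi_{E\cap\{h\ge h_0\}}$, and so $h\ge ch_0$ on $E$, by \eqref{green}. Altogether, $c\le|\beta|h\le C$ on $E\setminus Z$.

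For a suitable $c'>0$, the function $b=\min\{c'|\beta|h,p\}$ therefore equals $c'|\beta|h$ on $E\setminus Z$. Since $h\nabla\theta=\nabla v_t-v_t\nabla\log h$,
\begin{equation}\label{b}
|\nabla h||\nabla\theta|\le C\big(|\nabla b||\nabla v_t|+|v_t||\nabla b|^2\big)\qquad\text{a.e.\ on }E\setminus Z.
\end{equation}
The function $b$ is the difference of $b+q_{2B}$ and $q_{2B}$, which are superharmonic in $2B$, with values in $[0,1]$. Any such function $k$ satisfies
\begin{equation}\label{k}
G^0(|\nabla k|^2)\le C,\qquad\sup_{\xi\in2B}\int_B\frac{|\nabla k(y)|}{|y-\xi|^{n-1}}\,dy\le C.
\end{equation}
The first bound follows from $\Delta(1-k)^2\ge2|\nabla k|^2$. For the second, let $\mu$ be the restriction of $-\Delta k$ to $\frac32B$. Then $|\nabla k|\le C/r+C|\cdot|^{1-n}*\mu$ in $B$. The composition over $B$ of two kernels $|\cdot|^{1-n}$ is at most a multiple of $|\cdot|^{2-n}$, or of $\log(8r/|\cdot|)$ if $n=2$. The corresponding potential of $\mu$ is bounded by $C$, since $G^0\mu\le1$.

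On $E$, the function $v_t$ and its gradient agree a.e.\ with $G(\lambda_+-\lambda_-)$ and its gradient. The Laplacian of the latter function has total variation at most $2\|\lambda_t\|$, because $\int VG\lambda_t=\int q_{2B}\,d\lambda_t$. Represent this function by means of $G^0$. By \eqref{k} and Fubini's theorem, the integral of the right-hand side of \eqref{b} over $E$ is at most $C\|\lambda_t\|\le CF(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schr}]
We may assume that $\mathsf U>0$. Fix $r_0=\Lambda^{-3}$. Testing the equations with a cut-off function gives $\int_{B_2}Vu\le C\mathsf U$ and $\int_{B_2}Vh\le C\mathsf H$. The measure $\pi_Q$ has mass $\int_QVh$ and first moment $\int_QVu$. Since $\eta(a,b)\le a\log(e(a+b)/a)$, Jensen's inequality shows that $\Psi(\pi_Q)\le C\mathcal K$ whenever $Q^*\subset B_2$.

Let $A=32$ or $A=\Lambda^2/(2n)$. Consider those cubes of a grid of mesh $Ar_0$ which meet $B_{3/2}$, together with all their dyadic descendants. The sum of $D(Q)$ over this family telescopes. It does not exceed the sum of $\Psi(\pi_Q)$ over the first $\log_2N$ generations, and hence is at most $C\mathcal K$. Averaging over the translations of the grid yields
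\begin{equation}\label{total}
\sum_{r\in\mathcal R}r^{-n}\int_{B_{3/2}}D(Q(x,Ar))\,dx\le C\mathcal K.
\end{equation}
Moreover, by the weak type estimate for the maximal function,
\begin{equation}\label{max}
\int_{B_{3/2}}\min\{\sigma,M\}\,dx\le C\int_0^\sigma\min\{1,\mathsf U/t\}\,dt\le C\mathcal K.
\end{equation}

Fix $x\in B_{3/2}$, and set $S(r)=r^{-2}s(x,\Lambda r)$. Let $r\in\mathcal R$, and let $B(x,r)$ be degenerate. If alternative (i) of Lemma \ref{growth} holds, then $B(x,\Lambda r)$ is degenerate, and $S(r)\le\Lambda^{-1/2}S(\Lambda r)$. We iterate until we reach a radius $\Lambda^jr$ at which (ii) or (iii) holds, or which exceeds $r_0$. In the last case, $S(\Lambda^jr)\le C\mathsf U$. Now multiply by $\gamma(x,16r)$, and sum over all $r\in\mathcal R$ for which $B(x,r)$ is transparent and degenerate. The terms ending with (iii) are summed thanks to the factor $\Lambda^{-j/2}$, and the other ones by \eqref{pack}. We obtain
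\begin{equation}\label{degsum}
\sum_r\gamma(x,16r)S(r)\le C\Big(\mathsf U+\min\{\sigma,M(x)\}+\sum_{r\in\mathcal R}r^{-n}D\big(Q(x,\Lambda^2r/(2n))\big)\Big).
\end{equation}

By Fubini's theorem,
\begin{multline}\label{fub}
\int_{B_1}\sum_{r\in\mathcal R}\Gamma_r\,\frac hr\,|\nabla\theta|\,dy\\
\le\sum_{r\in\mathcal R}r^{-n}\int_{\{x\in B_{3/2}:\ B(x,r)\text{ admissible}\}}\gamma(x,16r)\int_{E(x,r)}\frac hr\,|\nabla\theta|\,dy\,dx\le C\mathcal K.
\end{multline}
In the last inequality, the balls that are not degenerate are handled by Lemmas \ref{local} and \ref{pay}, and by \eqref{total}. The degenerate ones are handled by Lemma \ref{local} and \eqref{total}--\eqref{degsum}, since $s(x,4r)\le Cs(x,\Lambda r)$.

Next, let $t_0=\mathsf U/\mathsf H$ and $\Phi(t)=\int_0^t\log(1+\xi/t_0)\,d\xi$. Since $\Phi(t)\le t\Phi'(t)$, a direct computation shows that
\[
\frac{h|\nabla\theta|^2}{\theta+t_0}\le\Delta\big(h\Phi(\theta)\big)+\Phi'(\theta)Lu.
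\]
On testing with a cut-off function, we see that the integral of the left-hand side over $B_1$ is at most $C\mathcal K$. As $\int_{B_1}h(\theta+t_0)\le2\mathsf U$, it follows that $\int_{B_1}h|\nabla\theta|\le C\mathcal K$. Together with \eqref{fub} and Lemma \ref{cover}, this proves \eqref{schr1}.

If $\sigma=0$, Lemma \ref{grad} shows that \eqref{fub} also holds with $|\nabla h|$ in place of $h/r$. This bounds the integral in \eqref{schr2} over the set where $\sum_r\Gamma_r\ge c$. By Lemmas \ref{cover} and \ref{grad}, the integral over the rest of $B_1$ is at most $C\sup_{x\in B_{3/2}}s(x,4r_0)\le C\mathsf U$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bhp}]
In Theorem \ref{bhp} we may assume that $B=B_1$ meets $\Omega$, and we set $\sigma=0$ and $f=0$. In Theorem \ref{main} we may assume that $\operatorname{diam}\Omega=1$ and $\Omega\subset B_1$. We then set $h=\tau$ and $\sigma=1$, and first consider $f=\chi_A$, with $A\subset\Omega$. In both cases $u$ and $h$ are extended by zero outside $\Omega$.

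Let $X_t$ be Brownian motion with generator $\Delta$, and let $T$ and $T_\Omega$ be its exit times from $B_3$ and $\Omega$. Given compact sets $K_i$ whose interiors exhaust $\Omega$, set $V=j\chi_{\R^n\setminus K_i}$ and $e_t=\exp(-\int_0^tV(X_s)\,ds)$. Define
\[
u_{i,j}(x)=\mathbb E_x\Big[e_Tu(X_T)+\int_0^Te_tf(X_t)\,dt\Big],\qquad
h_{i,j}(x)=\mathbb E_x\Big[e_Th(X_T)+\sigma\int_0^Te_t\,dt\Big].
\]
By the Feynman--Kac formula, these functions satisfy the assumptions of Theorem \ref{schr}.

Let first $j\to\infty$ and then $i\to\infty$. For $t>0$, the variable $e_t$ tends to the indicator of $\{t<T_\Omega\}$. Hence $u_{i,j}\to u$ and $h_{i,j}\to h$ boundedly in $B_3$, and $q(x,r)\to q_\Omega(x,r)$ for $x\in\Omega$. Choose a diagonal sequence along which these convergences hold almost everywhere. The differences $u_{i,j}-u$ and $h_{i,j}-h$ are harmonic in the interior of $K_i\cap B_3$, so their gradients tend to zero locally uniformly in $\Omega\cap B_3$. Moreover, $\liminf W\ge1/\delta$ a.e.\ in $\Omega$. By Fatou's lemma, the conclusions of Theorem \ref{schr} hold for $u$ and $h$ on $\Omega\cap B_1$, with $1/\delta$ in place of $W$, and with $\mathsf U=\int_{B_3}(u+f)$ and $\mathsf H=\int_{B_3}(h+\sigma)$. This proves Theorem \ref{bhp}.

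In the setting of Theorem \ref{main}, we have $\mathsf H\le C$ and $\mathsf U=\int_A(\tau+1)\le2|A|$. Thus the left-hand side of \eqref{eq:main} is at most $C|A|\log(e/|A|)$ when $f=\chi_A$. A general $f\ge0$ can be written as $\int_0^\infty\chi_{\{f>t\}}\,dt$. By linearity and Minkowski's inequality, the left-hand side of \eqref{eq:main} is then at most
\[
C\int_0^\infty\int_0^{|\{f>t\}|}\log\frac es\,ds\,dt=C\int_0^{|\Omega|}f^*(s)\log\frac es\,ds.
\]
If $f$ changes sign, we treat $f^+$ and $f^-$ separately.
\end{proof}

It remains to show that neither side of \eqref{eq:main} can be improved. The example is a ball containing small cells, each enclosed by a fine sieve.

\begin{proposition}\label{sharp}
Let $\kappa:(0,\infty)\to(0,\infty)$ be a Borel function with $\kappa(t)\to\infty$ as $t\to0$. For every $n\ge2$ there is a bounded connected open set $\Omega\subset\R^n$ with the following properties.
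\begin{itemize}
\item[\rm(a)] Let $X(\Omega)$ be a rearrangement-invariant space. If the left-hand side of \eqref{eq:main} is bounded by a multiple of $\|f\|_{X(\Omega)}$ for all bounded $f$, then $X(\Omega)$ embeds into $L\log L(\Omega)$.
\item[\rm(b)] If $1/\delta$ is replaced with $\kappa(\delta)/\delta$, then the left-hand side of \eqref{eq:main} is unbounded on the set of all $f$ with $0\le f\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k\ge1$, set $R_k=8^{-k}$, $\ell_k=R_k^2$ and $x_k=(4R_k,0,\dots,0)$. The balls $B(x_k,2R_k)$ are disjoint and lie in $B_1$. Let $S_k=\partial B(x_k,\ell_k)$, and let $\rho_k$ be much smaller than $\ell_k$. Let $F_k$ be the union of the closed balls of radius $\rho_k/4$ centered at the points of a maximal $\rho_k$-separated subset of $S_k$. Define
\[
\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_kF_k\Big),\qquad A_k=B(x_k,\ell_k/2),
\]
and let $u_k$ be the solution with datum $\chi_{A_k}$.

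Fix $k$, drop it from $R_k,\ell_k,\rho_k$, and write $t=\ell-|x-x_k|$. We claim that, for $\rho\le t\le\ell/2$,
\begin{equation}\label{sieve}
\delta\le Ct,\qquad c\ell t\le u_k\le C\ell t,\qquad\tau\le C\ell t+C_k\rho,
\end{equation}
where $C_k\ge1$ is independent of all the $\rho_j$, and that
\begin{equation}\label{sieve2}
\tau\ge cR\rho\qquad\text{where }t=\rho.
\end{equation}

Brownian motion from $y\in S_k$ hits $F_k$ before leaving $B(y,2\rho)$ with probability at least $c$. Hence $q_\Omega(x,4t)\ge c$, and $\delta\le Ct$. The lower bound for $u_k$ follows by comparison with the solution in $B(x_k,\ell-\rho/4)$.

Let $z$ be either $u_k$ or $\tau$, and let $z_0$ solve the Dirichlet problem with the same datum in $B_1\setminus S_k$. The Lipschitz constant $J$ of $z_0$ is at most $C\ell$ in the first case, and depends only on $n$ and $k$ in the second. Set $m=\sup_{S_k}z$. By the maximum principle, $z\le m+z_0$. The above hitting estimate then gives
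\[
m\le(1-c)(m+2J\rho)+C\rho^2,
\]
whence $m\le C(J+\rho)\rho$. Since $z_0\le C\ell t$ inside $S_k$, the upper bounds in \eqref{sieve} follow.

Every open ball of radius $R/2$ which is externally tangent to $B(x_k,\ell+\rho/4)$ lies in $\Omega$. Thus $\tau\ge cR\rho$ where $t=-\rho$. From a point where $t=\rho$, Brownian motion crosses the sieve and reaches the sphere $t=-\rho$ with probability at least $c$. This proves \eqref{sieve2}.

Take $\rho$ so small that $t_k=C_k\rho/\ell\le\ell/2$. By \eqref{sieve} and \eqref{sieve2}, $u_k/\tau\le CR$ where $t=\rho$, and $u_k/\tau\ge c$ where $t=t_k$. Let $Z_k$ be the shell $\{\rho<t<t_k\}$. Integration along its radii gives, for $k\ge k_0(n)$,
\begin{equation}\label{low}
\int_{Z_k}\Big|\nabla u_k-\frac{u_k}\tau\nabla\tau\Big|\frac{dx}\delta\ge c\ell\int_{Z_k}\Big|\nabla\log\frac{u_k}\tau\Big|\,dx\ge c\ell^n\log\frac cR\ge ck|A_k|.
\end{equation}
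Since $\delta\le Ct_k$ in $Z_k$, we can choose $\rho_k$ so small that $\kappa(\delta)\ge1/|A_k|$ there. Then \eqref{low} implies (b).

To prove (a), apply the assumed inequality to finite sums $\sum_{k\ge k_0}\pm a_k\chi_{A_k}$, with $a_k\ge0$, and average over the signs. The shells $Z_k$ are disjoint, so \eqref{low} yields
\[
\sum_kka_k|A_k|\le C_X\Big\|\sum_ka_k\chi_{A_k}\Big\|_{X(\Omega)}.
\]
Given $g\in X(\Omega)$, choose $a_k=g^*(s_k)$, where $s_k=\sum_{j\ge k}|A_j|$. Then $(\sum a_k\chi_{A_k})^*\le g^*$. Since the $s_k$ form a geometric progression,
\[
\int_0^{s_{k_0}}g^*(s)\log\frac1s\,ds\le C\sum_{k>k_0}ka_k|A_k|\le CC_X\|g\|_{X(\Omega)}.
\]
The left-hand side is equivalent to the norm of $g$ in $L\log L(\Omega)$.
\end{proof}

\end{document}
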